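# Exact moving envelope vector solitons in nonlinear flexible mechanical metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bright and dark envelope vector solitons of a chain of rotating rigid units have so far been derived from a formal nonlinear Schrödinger approximation and followed numerically for a few nonlinear times. In this paper we prove that they are the leading terms of exact solutions of the full discrete equations, at every site and for all times. The result holds for every design whose normalized shear stiffness exceeds its bending stiffness, for a dense set of carrier wave numbers, and for every sufficiently small amplitude. A moving envelope resonates with many linear waves, and the exact solutions carry quasi-periodic tails made of these waves. The tails can be taken smaller than any prescribed power of the amplitude. The proof combines a center manifold reduction with a small-divisor iteration, all of whose nondegeneracy conditions are verified analytically.

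## I. Introduction

Flexible mechanical metamaterials (FlexMMs) made of stiff units and soft hinges owe their nonlinearity to the rotation of the units. Chains of this kind carry pulse vector solitons [1], display modulation instability [2], and support standing breathers, which were computed in Ref. [3]. Demiquel, Achilleos, Theocharis and Tournat [4] derived a nonlinear Schrödinger (NLS) equation for rotational waves of small amplitude $\epsilon$. From it they predicted bright and dark envelope vector solitons, which they simulated for eight and five nonlinear times respectively. The same equation was later used to study Peregrine-type events [5]. These results on modulated waves are formal or numerical.

More is known for simpler systems. The NLS approximation has been justified for oscillator chains over times of order $\epsilon^{-2}$ [6], and modulating pulses of wave equations have been constructed on longer but finite intervals [7]. Solutions valid for all times are harder to obtain, because a moving envelope resonates with linear waves. When only one wave is involved, Iooss and Kirchgässner [8] and James and Sire [9] obtained exact solutions of Klein–Gordon chains with an exponentially small periodic tail, using Lombardi's theory [10]. This covers special carriers only.

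If the pattern repeats after $p$ sites, the number of resonant waves grows with $p$. Sire [11] and Iooss and James [12] reduced this case to finite dimensions and found solutions with quasi-periodic tails for a *truncated* normal form. To our knowledge, their persistence in the full equations has remained open, although traveling breathers with oscillating wings have been computed on rings [13].

The objective of this paper is to prove this persistence for the FlexMM chain, for both bright and dark solitons. The reduction follows Refs. [8,9,11,12], and the iteration uses established ideas of Kolmogorov–Arnold–Moser (KAM) theory [14–16]. Two new facts make the iteration applicable: a dense set of carriers avoids the obstructing resonances (Lemma 1), and the resonant wave numbers are linearly independent functions of the speed (Lemma 2).

Section II recalls the model. Section III reduces it and constructs the tails. Sections IV and V state and prove the results for bright and dark solitons.

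## II. Lumped element approach

### A. Motion equations of the system

Unit $n\in\mathbb Z$ has longitudinal displacement $U_n(T)$ and rotation $\theta_n(T)$. With the tension

$$\tau_n=U_{n+1}-U_n+1-\tfrac12(\cos\theta_n+\cos\theta_{n+1}),$$

the normalized equations of Ref. [4] read

$$
\begin{aligned}
\ddot U_n&=\tau_n-\tau_{n-1},\\
\alpha^{-2}\ddot\theta_n&=K_\theta(\theta_{n-1}-4\theta_n+\theta_{n+1})-2\sin\theta_n\,(\tau_n+\tau_{n-1})\\
&\quad-K_s\cos\theta_n(\sin\theta_{n-1}+2\sin\theta_n+\sin\theta_{n+1}).
\end{aligned}\tag{1}
$$

We assume throughout that $\alpha>0$ and $K_s>K_\theta>0$, as in both designs of Ref. [4].

The squared frequencies of the longitudinal ($b=1$) and rotational ($b=2$) branches are $W_b(\kappa)=g_b+h_b\cos\kappa$, where

$$g_1=2,\quad h_1=-2,\quad h_2=2\alpha^2(K_s-K_\theta),\quad g_2=h_2+6\alpha^2K_\theta .$$

For a carrier $k\in(0,\pi)$, put $\omega=\sqrt{W_2(k)}$, $v_g=\omega'(k)\ne0$ and $P=\omega''(k)/2$.

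### B. Weakly nonlinear wave trains

Consider a wave train $\theta_n=2a\cos\sigma_n+\dots$ of wave number $k$, whose mean strain is $a^2/(v_g^2-1)$. To order $a^2$, the first of Eqs. (1) gives

$$\tau_n+\tau_{n-1}=\frac{2a^2v_g^2}{v_g^2-1}+\frac{2a^2\omega^2\cos^2k}{\omega^2-\sin^2k}\cos2\sigma_n .$$

The first harmonic of the second equation then gives the frequency $\omega-Qa^2+o(a^2)$, with

$$Q=\frac{\alpha^2}{\omega}\left[4K_s\cos^2\frac k2-\frac{2v_g^2}{v_g^2-1}-\frac{\omega^2\cos^2k}{\omega^2-\sin^2k}\right].\tag{2}$$

These $P$ and $Q$ are the coefficients of the NLS equation $iF_t+PF_{XX}+Q|F|^2F=0$ of Ref. [4].

We call $k$ *regular* if $v_g^2\neq1$, $\omega^2\ne\sin^2k$ and $PQ\ne0$. The quantities $v_g^2-1$, $\omega^2-\sin^2k$, $\omega P$ and $\omega Q$ are rational in $\cos k$ and nonzero at $k=\pi$. Hence all but finitely many $k$ are regular. One has $PQ<0$ near $k=\pi$, and $PQ>0$ near $k=0$ if $K_s<1/4$. We set $A_0=\sqrt{|2P/Q|}$, which normalizes the soliton width to $1/\epsilon$.

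## III. Modulated waves in FlexMM: exact reduction and quasi-periodic tails

### A. Choice of the carrier

A *mode* is a triple $(\kappa,\nu,b)$ with $\kappa\in\mathbb R/2\pi\mathbb Z$, $\nu\in\mathbb R\setminus\{0\}$ and $\nu^2=W_b(\kappa)$. Its *label* is $\varphi=\kappa-\nu/v_g$ modulo $2\pi$. Thus

$$e^{i(\kappa n-\nu T)}=e^{is(n-v_gT)}e^{i\varphi n},\qquad s=\nu/v_g .$$

The carrier modes are $(k,\omega,2)$ and $(-k,-\omega,2)$. We write $s_0=\omega/v_g$ and $\varphi_0=k-s_0$. A mode other than these two is *exceptional* if either

- (a) $W_b'(\kappa)=2\nu v_g$, so that its group velocity is $v_g$; or
- (b) a different mode $(\kappa',\nu',b')$ satisfies $(\kappa-\kappa',\nu-\nu')=l(k,\omega)$ for some $l\in\mathbb Z$.

A regular $k$ is *admissible* if, for some odd $p$, the label $\varphi_0$ belongs to $(2\pi/p)\mathbb Z\setminus2\pi\mathbb Z$ and no exceptional mode has its label in $(2\pi/p)\mathbb Z$.

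**Lemma 1.** *Admissible carriers are dense in $(0,\pi)$.*

*Proof.* In case (a), and in case (b) with $l\neq0$, we have respectively

$$\nu=\frac{W_b'(\kappa)}{2v_g},\qquad \nu=\frac{W_b(\kappa)-W_{b'}(\kappa-lk)+l^2\omega^2}{2l\omega}.$$

The squares of these real trigonometric polynomials in $\kappa$ have degree 0 or 2, so $\nu^2=W_b(\kappa)$ is a nontrivial equation. For $l=0$ the equation is $W_1(\kappa)=W_2(\kappa)$, which is also nontrivial. Only finitely many $l$ occur, because all frequencies are bounded and $\omega$ is bounded below.

Therefore, near any $k$ outside a finite set, the exceptional modes lie on finitely many analytic families $(\kappa(k),\nu(k))$, possibly complex. On each family, $e^{i\kappa}$ and $\nu$ are algebraic functions of $e^{ik}$. Discard the families that are identically a carrier mode or have $\nu\equiv0$. Let $J$ families remain.

We have $\varphi_0'(k)=2P\omega/v_g^2\ne0$. We claim that on a remaining family $\varphi'/\varphi_0'$ is not a rational constant $q$. If it were, then

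$$y:=\frac{\nu-q\omega}{v_g}=\kappa-qk+\text{const}.$$

Both $y$ and $e^{iy}$ would be algebraic in $e^{ik}$. The exponential is not an algebraic function, so $y$ is constant. Hence $\kappa=qk+\kappa_0$ and, for all complex $k$,

$$W_b(qk+\kappa_0)=q^2W_2+qyW_2'+y^2\frac{(W_2')^2}{4W_2}.$$

Since $g_2>h_2>0$, the complex zeros of $W_2$ are simple. They give poles on the right unless $y=0$. If $q=0$, this means $\nu\equiv0$. If $q\neq0$, comparing exponentials gives $q=\pm1$, $g_b=g_2$ and $h_be^{i\kappa_0}=h_be^{-i\kappa_0}=h_2$. As $g_1=|h_1|$ and $g_2>h_2$, we get $b=2$ and $\kappa_0\in2\pi\mathbb Z$, which is a carrier mode. This proves the claim.

By analyticity, all $J$ ratios $\varphi'/\varphi_0'$ lie outside $\mathbb Q$ except at countably many $k$. Fix a regular $k_1$ where they all lie outside $\mathbb Q$ and $\varphi_0\notin2\pi\mathbb Z$. For large odd $p$, choose $J+1$ points within $O(1/p)$ of $k_1$ at which $p\varphi_0/2\pi$ takes consecutive integer values. On a given family, the values of $p\varphi/2\pi$ at two of these points differ by

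$$j\,\varphi'(k_1)/\varphi_0'(k_1)+O(1/p),\qquad 1\le |j|\le J,$$

which is not an integer. Each family thus excludes at most one point, and one of the $J+1$ points is admissible. ∎

From now on $k$ is admissible and $p$ is fixed.

### B. Reduction to a differential equation

Let $c=v_g+\mu$ and $x=n-cT$. For functions of $(x,n)\in\mathbb R\times\mathbb Z/p\mathbb Z$, put $Sf(x,n)=f(x+1,n+1)$, and let $\langle f\rangle$ be the average over $n$. We look for

$$\theta_n=\Theta(x,n),\qquad U_n=\tilde U(x,n)+\int_0^x\rho,\qquad\langle\tilde U\rangle=0,\tag{3}$$

where $\rho$ depends on $x$ only. The tension is then

$$\tau=(S-1)\tilde U+\int_x^{x+1}\rho+1-\tfrac12(1+S)\cos\Theta .$$

Equations (1) hold provided that

$$
\begin{aligned}
\alpha^{-2}c^2\Theta''&=K_\theta(S-4+S^{-1})\Theta-2\sin\Theta\,(1+S^{-1})\tau\\
&\quad-K_s\cos\Theta\,(S+2+S^{-1})\sin\Theta,\\
c^2\tilde U''&=(1-S^{-1})(\tau-\langle\tau\rangle),\qquad c^2\rho=\int_{x-1}^x\langle\tau\rangle .
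\end{aligned}\tag{4}
$$

This system is invariant under translations of $x$, translations of $n$, and the reflection $u=(\Theta,\tilde U,\rho)\mapsto(\Theta,-\tilde U,\rho)(-x,-n)$.

Normalize the left sides to $\Theta''$, $\tilde U''$ and $\rho$, and write (4) as $\mathcal Du=\mathcal N(u,\mu)$, where $\mathcal D$ is the linearization at $u=0$, $\mu=0$. On $e^{i(sx+\varphi n)}$, with $\varphi\in(2\pi/p)\mathbb Z$, the operator $\mathcal D$ is diagonal. Its symbols are

$$\frac{W_2(s+\varphi)}{v_g^2}-s^2,\qquad \frac{W_1(s+\varphi)}{v_g^2}-s^2\quad(\varphi\ne0),\qquad 1-\frac{W_1(s)}{v_g^2s^2}.$$

None vanishes at $s=0$. Their finitely many real zeros correspond to the modes with label in $(2\pi/p)\mathbb Z$. The carrier zeros $\pm(s_0,\varphi_0)$ are exactly double, since $P\neq0$. The others, $\pm(s_j,\varphi_j)$ with $1\le j\le d$, are simple by admissibility. A thin strip around the real axis contains no further zeros.

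Subtract from each reciprocal symbol its principal parts at these zeros and its limit at infinity. The remainder is analytic in the strip and square integrable on horizontal lines. It is therefore the Fourier transform of a kernel that is integrable with an exponential weight. Representing the principal parts by differential equations, we see that it suffices to solve

$$u=\mathcal CZ+\Gamma*\mathcal N(u,\mu),\qquad Z'=\mathcal AZ+\mathcal B\mathcal N(u,\mu).\tag{5}$$

Here $\Gamma$ is an exponentially localized measure, $\mathcal B$ and $\mathcal C$ are constant real-linear maps, $Z=(A,B,z_1,\dots,z_d)\in\mathbb C^{d+2}$, and

$$\mathcal AZ=(is_0A+B,\ is_0B,\ is_1z_1,\dots,is_dz_d).$$

At $z=0$ one has $\mathcal CZ=(Ae^{i\varphi_0n}+\text{c.c.},0,0)$.

The map $\mathcal N$ is built from shifts, averages and smooth pointwise functions. Cut off the arguments of these functions with an odd function equal to the identity near zero. This preserves the symmetries and makes the Lipschitz constant small. Once $Z(0)$ is prescribed, the linear operators in (5) are bounded on continuous functions of growth $O(e^{\eta|x|})$, for every small $\eta>0$.

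In this setting, the contraction theorem on a scale of weighted spaces [17] gives a unique solution, of class $C^R$ in $(Z(0),\mu)$ for any prescribed $R$ if the cutoff is narrow enough. See Ref. [18] for this approach to nonlocal equations. By uniqueness, $u(x)=\Phi(Z(x),\mu)$, and $Z$ solves an autonomous $C^R$ differential equation. Every solution $Z$ that stays small on $\mathbb R$ yields an exact solution of (1).

The reduced equation commutes with multiplication of $(A,B)$ by $e^{i\varphi_0}$ and of $z_j$ by $e^{i\varphi_j}$. With suitable phases for the $z_j$, it is reversible under

$$(A,B,z)\mapsto(\bar A,-\bar B,\bar z).\tag{6}$$

We next use the normal form theorem [19, Chap. 3]. Given $M\geq 2$, there is a polynomial change of variables, smooth in $\mu$ and respecting these symmetries, after which the terms of degree less than $2M$, other than $\mathcal AZ$, commute with $e^{x\mathcal A^*}$.

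A surviving monomial must have the same pair $(s,\varphi)$ as the variable in whose equation it appears. No mode $(s_j,\varphi_j)$ satisfies (b). Hence the $z$ equations have no terms of degree zero in $z$, and the only terms of degree one in $z$ are multiples of $z_j$ in the equation for $z_j$. The $(A,B)$ part is the reversible 1:1 normal form, whose polynomial invariants are $|A|^2$ and $I=\operatorname{Im}(\bar AB)$ [19,20]. Thus

$$
\begin{aligned}
A'&=i(s_0+\mathcal P)A+B+f_A,\\
B'&=i(s_0+\mathcal P)B+\mathcal QA+f_B,\\
z_j'&=i(s_j+\mathcal S_j)z_j+f_j .
\end{aligned}\tag{7}
$$

The functions $\mathcal P,\mathcal Q,\mathcal S_j$ of $(\mu,|A|^2,I)$ are real and vanish at the origin. Each $f$ is the sum of a polynomial at least quadratic in $z$ and a function vanishing to order $2M$ at $Z=0$.

To identify $\mathcal Q$, first take zero amplitude. The numbers $s=s_0+\mathcal P\pm\sqrt{-\mathcal Q}$ must solve $\omega(s+\varphi_0)=cs$, which gives $P(s-s_0)^2\simeq s_0\mu$.

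Next take $|A|=a$, $B=z=0$ and $\mathcal Q(\mu,a^2,0)=0$. Up to $O(a^{2M})$, this is a wave train of (4) with wave number $k+\mathcal P$ and frequency $c(s_0+\mathcal P)$. The last of Eqs. (4) gives $\rho\simeq a^2/(v_g^2-1)$, so Sec. II B applies and yields $s_0\mu\simeq-Qa^2$. Consequently

$$\mathcal Q=-\frac{s_0\mu+Q|A|^2}{P}+O(|I|+\mu^2+|A|^4).\tag{8}$$

Put $a=|A|+|B|$. The physical fields are

$$
\begin{aligned}
\Theta&=Ae^{i\varphi_0n}+\text{c.c.}+O(a^2+|\mu|a+|z|),\\
\tilde U&=O(a^2+|\mu|a+|z|),\\
\rho&=\frac{|A|^2}{v_g^2-1}+O(a|B|+a^3+|\mu|a^2+|z|).
\end{aligned}\tag{9}
$$

In the last line, terms in $A$, $B$ and $A^2$ are absent because $\rho$ is independent of $n$ and $\varphi_0,2\varphi_0\notin2\pi\mathbb Z$.

Finally, for $\mu=O(\epsilon^2)$ we rescale:

$$X=\epsilon x,\quad A=\epsilon F,\quad B=\epsilon^2G,\quad z_j=\epsilon^M(1+y_j)e^{i\psi_j}.$$

System (7) becomes a vector field $V=V_0+V_1$. With primes now denoting $d/dX$, the field $V_0$ is

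$$
\begin{aligned}
F'&=i\epsilon^{-1}(s_0+\mathcal P)F+G,& \psi_j'&=\epsilon^{-1}(s_j+\mathcal S_j),\\
G'&=i\epsilon^{-1}(s_0+\mathcal P)G+\epsilon^{-2}\mathcal QF,& y_j'&=0 .
\end{aligned}\tag{10}
$$

For bounded $(F,G)$ and $|y_j|\le1/2$, we have $V_1=O(\epsilon^{M-1})$ in any prescribed $C^L$ norm, provided $R$ is large enough.

### C. Independence of the resonant wave numbers

The frequencies of the tail will be tuned with a single parameter. The next lemma shows that one parameter is enough.

**Lemma 2.** *Take finitely many simple nonzero real roots $s_j(c)$ of equations $W_{b_j}(s+\varphi_j)=c^2s^2$, with $c\ne0$, $\varphi_j\in(2\pi/p)\mathbb Z$ and $p$ odd. Suppose that no two pairs $(s_j,\varphi_j)$ on the same branch are equal or opposite. Then the analytic functions $s_j(c)$ are linearly independent.*

*Proof.* Suppose that $\sum\gamma_js_j\equiv0$ with $\gamma_1\ne0$. As a function of $c^2$, each $s_j$ is a local inverse of the meromorphic function $m_j(s)=W_{b_j}(s+\varphi_j)/s^2$.

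The critical values of the $m_j$, together with $0$, form a countable set. After changing $c$ slightly, we can therefore move $s_1$ along a path that ends on a vertical half-line going to $i\infty$, in such a way that $c^2=m_1(s_1)$ avoids this set. Along the path, $\ell=\log c^2$ has bounded imaginary part and $\operatorname{Re}\ell\to+\infty$.

Continue the other roots along this path. The only possible obstruction is that some $s_j$ tends to infinity. Since $|c|$ is bounded below, this forces $|\operatorname{Im}s_j|\to\infty$. Replace $(s_j,\varphi_j)$ by its opposite if necessary, so that $y_j=-is_j$ has real part tending to $+\infty$. Taking logarithms in the root equation gives

$$y_j-2\log y_j=\ell+\beta_j+O(e^{-\operatorname{Re}y_j}),\qquad e^{\beta_j}=-2e^{i\varphi_j}/h_{b_j},\tag{11}$$

where $\beta_j$ is constant by continuity. The left side is unbounded, so this cannot happen at finite $\ell$. All roots therefore continue along the whole path.

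As $\ell\to\infty$, each root either tends to $0$, in which case it is $O(e^{-\operatorname{Re}\ell/2})$, or tends to infinity and obeys (11). The map $y\mapsto y-2\log y$ is injective on $\operatorname{Re}y>4$, where its derivative has real part at least $1/2$. Let $Y$ be its inverse. The unbounded roots satisfy

$$y_j=Y(\ell+\beta_j)+O(e^{-\operatorname{Re}\ell}).$$

Their constants $\beta_j$ are distinct. Indeed, $e^{p\beta_j}$ equals $1$ on branch 1 and is negative on branch 2. Equal constants would thus imply the same branch and the same label. The two roots would then solve the same equation (11), whose derivative in $y$ tends to 1, and their difference would tend to zero. They would coincide, contrary to the hypothesis.

The assumed relation now reads

$$\sum\pm\gamma_jY(\ell+\beta_j)=O(e^{-\operatorname{Re}\ell/2}),$$

where the sum runs over the unbounded roots and includes $j=1$. By the Vandermonde determinant, there is a smallest $q\ge0$ with $\sum\pm\gamma_j\beta_j^q\ne0$. From $Y'=1+2/(Y-2)$ we have

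$$Y\sim\ell,\qquad Y'\to1,\qquad Y^{(i)}\sim2(-1)^{i-1}(i-1)!\,\ell^{-i}\quad(i\ge2).$$

By Taylor's formula, the sum is asymptotic to a nonzero multiple of $Y^{(q)}(\ell)$. This is not exponentially small, a contradiction. ∎

### D. Invariant tori

We need a KAM lemma for finitely smooth fields, with a threshold that is polynomial in the constants. Its proof uses reversibility as in Ref. [14], Rüssmann's nondegeneracy condition [15], and a moving frame as in Ref. [16].

Let $(\psi,y,w)\in\mathbb T^m\times\mathbb R^m\times\mathbb R^h$, with $(y,w)$ in a fixed neighborhood of zero. Let $\Sigma(\psi,y,w)=(-\psi,y,\Sigma_ww)$, where $\Sigma_w$ is an orthogonal involution. A field is reversible if $V\circ\Sigma=-\Sigma V$.

**Lemma 3.** *Given $m,h$ and $r\geq1$, there are integers $L,N_0$ such that the following holds for all large $E$. Let $V=V_0+V_1$ be reversible and depend on $\xi\in[0,1]$, with*

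$$V_0=\big(V_0^\psi(y,w),\,0,\,V_0^w(y,w)\big),\qquad V_0^w(y,0)=0.$$

*Put $\lambda^0(\xi)=V_0^\psi(0,0)$ and $\Lambda(\xi)=\partial_wV_0^w(0,0)$. Assume that*

1. *$\|V_0\|_{C^L}\le E$ and $\|V_1\|_{C^L}\le E^{-N_0}$, including derivatives in $\xi$;*
2. *$\|(it-\Lambda)^{-1}\|\le E$ for all real $t$ and all $\xi$;*
3. *$\max_{0\le i\le r}|\partial_\xi^i(e\cdot\lambda^0)|\ge1/E$ for all unit vectors $e$ and all $\xi$.*

*Then for some $\xi$ there are $\lambda\in\mathbb R^m$ and a $C^1$ map $\mathcal K$ on $\mathbb T^m$ such that*

$$\lambda\cdot\partial\mathcal K=V(\mathcal K),\qquad|\mathcal K(\vartheta)-(\vartheta,0,0)|+|\lambda-\lambda^0(\xi)|\le1/E .$$

*Proof.* Call $u(\vartheta)$ even if $u(-\vartheta)=\Sigma u(\vartheta)$, and odd if $u(-\vartheta)=-\Sigma u(\vartheta)$. For even $\mathcal K$, the operator $\mathcal L=\lambda\cdot\partial-DV(\mathcal K)$ maps even functions to odd ones.

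We add as unknowns a matrix $\mathcal J(\vartheta)$ with $m$ even columns and a constant $m\times m$ matrix $\mathcal T$. For $\Upsilon=(\mathcal K,\mathcal J,\lambda,\mathcal T)$ we solve

$$\mathcal E_0:=\lambda\cdot\partial\mathcal K-V(\mathcal K)=0,\qquad\mathcal E_1:=\mathcal L\mathcal J+(\partial\mathcal K)\mathcal T=0 .$$

The initial guess $\Upsilon_0$ is $\mathcal K=(\vartheta,0,0)$, $\mathcal J=(0,\mathrm{Id},0)^{\mathsf T}$, $\lambda=\lambda^0$ and $\mathcal T=\partial_yV_0^\psi(0,0)$. Its error is $O(E^{-N_0})$.

Put $t_0=E^3$ and $t_{j+1}=t_j^{3/2}$. The iterate $\Upsilon_j$ is defined on a finite union $\Pi_j$ of closed intervals, with $\Pi_0=[0,1]$. Let $\|\cdot\|_\sigma$ be the largest $H^{m+1+\sigma}(\mathbb T^m)$ norm of the $\xi$ derivatives of order at most $r+1$, over the current parameter set. Inductively, $\Upsilon_j-\Upsilon_0$ is a trigonometric polynomial of degree at most $t_j$, and $\|\Upsilon_j-\Upsilon_0\|_1\le1/t_0$.

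*Removal of parameters.* Let $\zeta=1+r(3m+4)$, and let $\lambda^{(j)}$ be the frequency in $\Upsilon_j$. Discarding isolated points, set

$$\Pi_{j+1}=\{\xi\in\Pi_j:\ |l\cdot\lambda^{(j)}|\ge t_j^{-\zeta}\text{ for all } l\in\mathbb Z^m,\ 0<|l|\le t_j\}.$$

Fix $l$. By hypotheses 1 and 3, each component of $\Pi_j$ splits into $O(E^2)$ intervals, on each of which one derivative of $l\cdot\lambda^{(j)}/|l|$ of order at most $r$ exceeds $1/(4E)$ in modulus. There, Rolle's theorem and the elementary sublevel estimate show that we remove at most $r+1$ intervals, each of length $O((Et_j^{-\zeta})^{1/r})\le t_j^{-3m-4}$.

Summing over $l$, each component loses fewer than $t_j^{m+1}$ intervals. The number of new components and the number of removed intervals are therefore at most $\prod_{i\le j}t_i^{m+1}\le t_j^{3m+3}$. Step $j$ removes measure at most $1/t_j$, so $\bigcap\Pi_j$ has positive measure.

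*The linearized equation.* The variations of the two errors are

$$
\begin{aligned}
\delta\mathcal E_0&=\mathcal L\,\delta\mathcal K+(\partial\mathcal K)\delta\lambda,\\
\delta\mathcal E_1&=\mathcal L\,\delta\mathcal J+(\partial\mathcal K)\delta\mathcal T+\mathcal F,
\end{aligned}
$$

where $\mathcal F=\delta\lambda\cdot\partial\mathcal J-D^2V(\delta\mathcal K,\mathcal J)+(\partial\,\delta\mathcal K)\mathcal T$. We must therefore solve, twice in succession, an equation $\mathcal Lu+(\partial\mathcal K)b=f$, with $f$ odd, for an even $u$ and a constant $b$.

Let $e_w=(0,0,\mathrm{Id})^{\mathsf T}$. The frame $\mathcal M=[\partial\mathcal K,\mathcal J,e_w]$ is close to the identity and preserves parity. Put $H=\mathcal M^{-1}DV(\mathcal K)e_w$. Since $\mathcal L\,\partial\mathcal K=\partial\mathcal E_0$,

$$
\begin{aligned}
\mathcal L(\mathcal M\eta)+(\partial\mathcal K)b={}&\mathcal M\big[\lambda\cdot\partial\eta+(b-\mathcal T\eta_y,0,0)-H\eta_w\big]\\
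&+(\partial\mathcal E_0)\eta_\psi+\mathcal E_1\eta_y .
\end{aligned}\tag{12}
$$

Neglect the last two terms and write $\tilde f=\mathcal M^{-1}f$. What remains is the triangular system

$$
\begin{aligned}
(\lambda\cdot\partial-H_w)\eta_w&=\tilde f_w,\\
\lambda\cdot\partial\eta_y&=\tilde f_y+H_y\eta_w,\\
\lambda\cdot\partial\eta_\psi&=\tilde f_\psi+H_\psi\eta_w+\mathcal T\eta_y-b .
\end{aligned}
$$

As $\|H_w-\Lambda\|_0=O(E^{-2})$, hypothesis 2 and a Neumann series solve the first equation. Uniqueness gives the correct parity. The second right side changes sign under $\vartheta\to-\vartheta$, so its mean vanishes. We choose $b$ to cancel the mean of the third.

We truncate the last two right sides to Fourier modes $|l|\le t=t_j$ and solve on $\Pi_{j+1}$ with zero mean. We also truncate $f$ and $u=\mathcal M\eta$ at the same degree. Applying this procedure to $f=-\mathcal E_0$, and then to the columns of $-\mathcal E_1-\mathcal F$, defines $\delta\Upsilon=\Upsilon_{j+1}-\Upsilon_j$.

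*Convergence.* Let $e_j=\|\mathcal E(\Upsilon_j)\|_0\le1$ and $D_j=1+\|\Upsilon_j-\Upsilon_0\|_\sigma$, with $\sigma$ to be chosen. Write $\lesssim$ for an inequality up to a power of $t$ that is independent of $\sigma$. Constants depending on $\sigma$ are absorbed by taking $E$ large.

The small divisors and their $\xi$ derivatives are $\lesssim1$. Differentiating the equation for $\eta_w$ in $\xi$ costs at most $r+1$ derivatives in $\vartheta$. These fall on $f$ and $\Upsilon_j$, which have degree at most $t$, so they also cost a fixed power of $t$. For $L$ large enough, the tame Sobolev estimates for products and compositions give

$$\|\eta\|_0\lesssim\|f\|_0,\qquad\|\eta\|_\sigma\lesssim\|f\|_\sigma+D_j\|f\|_0,\qquad\|\mathcal E\|_{\sigma+1}\lesssim D_j .$$

The right sides of the triangular system obey the same bounds as $\eta$. Hence $\|\delta\Upsilon\|_1\lesssim e_j$ and $\|\delta\Upsilon\|_\sigma\lesssim D_j$.

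The new error has three parts:

- the Taylor remainder, which is $\lesssim e_j^2$;
- the Fourier truncation errors, which are $\lesssim t^{-\sigma}D_j$;
- the terms neglected in (12), which are $\lesssim e_j\|\mathcal E\|_1\lesssim e_j(e_j+t^{-\sigma}D_j)$.

Thus, for an integer $\gamma$ independent of $\sigma$,

$$e_{j+1}\le t_j^\gamma(e_j^2+t_j^{-\sigma}D_j),\qquad D_{j+1}\le t_j^\gamma D_j,\qquad\|\delta\Upsilon\|_1\le t_j^\gamma e_j .$$

Take $\sigma=6\gamma+4$ and $N_0=6\gamma+7$. Induction gives $D_j\le t_j^{2\gamma}$ and $e_j\le t_j^{-2\gamma-2}$. The corrections sum to less than $1/t_0$, which closes the induction. On $\bigcap\Pi_j$ the iterates converge in $C^1$ to a solution. ∎

## IV. Bright envelope vector solitons

### A. Theoretical result

Below, constants in $O(\cdot)$ depend on the design, on $k$ and on $N$. They do not depend on $\epsilon$, $n$ or $T$.

**Theorem 1.** *Let $k$ be admissible with $PQ>0$, and let $N\ge1$. For every sufficiently small $\epsilon>0$ there are*

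$$\Omega=\omega-\tfrac12\epsilon^2QA_0^2+O(\epsilon^4),\qquad c=v_g\Omega/\omega,$$

*and an exact solution of (1) such that, for all $n\in\mathbb Z$ and $T\in\mathbb R$, with $x=n-cT$,*

$$
\begin{aligned}
\theta_n&=2\epsilon A_0\operatorname{sech}(\epsilon x)\cos(kn-\Omega T)+O(\epsilon^2e^{-\epsilon|x|/2}+\epsilon^N),\\
U_n&=\frac{\epsilon A_0^2}{v_g^2-1}\tanh(\epsilon x)+O(\epsilon^2+\epsilon^N|x|),\\
U_{n+1}-U_n&=O(\epsilon^2e^{-\epsilon|x|/2}+\epsilon^N).
\end{aligned}
$$

*The solution is invariant under $(n,T)\mapsto(n+p,T+p/c)$. As $x\to\pm\infty$, its rotation and strain converge exponentially to those of exact quasi-periodic waves.*

The leading terms are the bright envelope and the longitudinal kink predicted in Ref. [4]. The term $\epsilon^N|x|$ allows for a mean strain in the tail.

### B. Propagation in the full FlexMM equations

*Proof of Theorem 1.* We may increase $N$ freely.

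**Step 1: the tail.** For $\xi\in[0,1]$, define $\mu$ by $\mathcal Q(\mu,0,0)=\epsilon^2+\epsilon^4\xi$. This is possible by (8), and it gives $s_0\mu=-P\epsilon^2+O(\epsilon^4)$.

We apply Lemma 3 to (10), with $m=d$, $w=(F,G)$ and $E=\epsilon^{-N}$. The norm of $V_0$ is $O(1/\epsilon)$. The matrix $\Lambda$ has a uniformly well-conditioned eigenbasis, and its eigenvalues have real parts $\pm\sqrt{1+\epsilon^2\xi}$. This gives hypothesis 2.

The frequency vector is $\lambda^0=\epsilon^{-1}(s_1(c),\dots,s_d(c))$. By Lemma 2 and analyticity, there is an $r\geq1$, independent of $M$ and $N$, such that the derivatives of $(s_1,\dots,s_d)$ of orders $0,\dots,r$ at $c=v_g$ span $\mathbb R^d$. This property is open and is unchanged by the reparametrization $\mu\mapsto\mathcal Q(\mu,0,0)$. Hence

$$\max_{0\le i\le r}|\partial_\xi^i(e\cdot\lambda^0)|\ge C^{-1}\epsilon^{4r-1}.\tag{13}$$

Choose $N\ge4r$, then $M=NN_0+2$, then the smoothness $R$. All hypotheses of Lemma 3 hold for small $\epsilon$. We obtain a value of $\xi$ and an invariant torus on which $(y,w)=O(\epsilon^N)$. Its frequencies are $\lambda_j=s_j/\epsilon+O(\epsilon)$.

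**Step 2: orbits that approach the tail.** Remove from $V$ the rigid rotation of $(F,G)$ at rate $s_0/\epsilon$ and of $\psi_j$ at rate $s_j/\epsilon$. By (8), what remains is $O(\epsilon)$-close in $C^2$ to the field $V_*$ given by

$$F'=G,\qquad G'=F-2|F|^2F/A_0^2,\qquad\psi_j'=y_j'=0 .$$

Let $F_*(X)=A_0\operatorname{sech}X$. For parameters $\chi=(X_0,\chi_0,\dots,\chi_d)$ in a small fixed ball, $V_*$ has the orbits

$$F=e^{i\chi_0}F_*(X+X_0),\quad G=F',\quad\psi_j=\chi_j,\quad y_j=0.\tag{14}$$

Let $\vartheta$ be the vector of limiting angles of (14), here $(\chi_1,\dots,\chi_d)$. Let $\Delta$ be the difference between a solution of $V$ and the torus orbit $\mathcal K(\vartheta+\lambda X)$, with its $(F,G)$ part multiplied by $e^{-is_0X/\epsilon}$. The field $V_*$ commutes with this rotation, is independent of the angles, and vanishes at $y=w=0$. Therefore

$$\Delta'=V_*(\Delta)+\mathcal H(X,\Delta,\vartheta),\qquad\mathcal H(X,0,\vartheta)=0,\qquad\partial_\Delta\mathcal H=O(\epsilon).\tag{15}$$

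Moreover, $\partial_\Delta\mathcal H$ is continuous in $\vartheta$, uniformly in $X$.

The eigenvalues of $DV_*(0)$ are $0$ and $\pm1$. Write (15) as an integral equation on $[X_1,\infty)$, integrating the stable component from $X_1$ and the other components from $+\infty$. This equation is a contraction on a small fixed ball for the norm $\sup e^{(X-X_1)/2}|\Delta(X)|$.

For large fixed $X_1$, the deviation of (14) from its limit lies in this ball and is the fixed point for $\mathcal H=0$. Keep the same stable component at $X_1$. The fixed point of (15) then differs from it by $O(\epsilon e^{-X/2})$ and is continuous in $\chi$. Gronwall's inequality in the rotating frame extends the comparison to $[0,X_1]$.

We thus have solutions on $X\ge0$ that depend continuously on $\chi$ and converge exponentially to torus orbits. At $X=0$ they are $O(\epsilon)$-close to (14).

**Step 3: reflection.** By (6), such a solution extends symmetrically to all of $\mathbb R$ if $\operatorname{Im}F$, $\operatorname{Re}G$ and $\psi_1,\dots,\psi_d$ vanish at $X=0$. Up to a continuous $O(\epsilon)$ error, these $d+2$ quantities are

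$$A_0\sin\chi_0\operatorname{sech}X_0,\qquad-A_0\cos\chi_0\operatorname{sech}X_0\tanh X_0,\qquad\chi_1,\dots,\chi_d .$$

This map vanishes at $\chi=0$ and has an invertible derivative there. Brouwer's fixed point theorem gives an exact zero with $\chi=O(\epsilon)$. As in the one-frequency theory [10], the size of the tail is prescribed and its phases are solved for.

The resulting orbit satisfies, on the whole line, $z=O(\epsilon^M)$ and

$$(F,G)=e^{is_0X/\epsilon}\big[(F_*,F_*')+O(\epsilon e^{-|X|/2}+\epsilon^N)\big].\tag{16}$$

**Step 4: return to the chain.** The orbit stays small in the variable $Z$, so it gives an exact solution of (1). Its carrier phase is $s_0x+\varphi_0n=kn-\Omega T$, with

$$\Omega=cs_0=\omega-P\epsilon^2+O(\epsilon^4),\qquad P=QA_0^2/2 .$$

Substituting (16) into (9) gives the stated estimates for the rotation and the strain, together with

$$\rho=\frac{\epsilon^2A_0^2}{v_g^2-1}\operatorname{sech}^2(\epsilon x)+O(\epsilon^3e^{-\epsilon|x|/2}+\epsilon^N).$$

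Integrating $\rho$ gives the estimate for $U_n$. The invariance under $(n,T)\mapsto(n+p,T+p/c)$ is built into (3). ∎

## V. Dark envelope vector solitons

### A. Theoretical result

**Theorem 2.** *Let $k$ be admissible with $PQ<0$, and let $N\ge1$. For every sufficiently small $\epsilon>0$ there are*

$$c=v_g+O(\epsilon^2),\qquad k_\epsilon=k+O(\epsilon^2),\qquad\Omega=\omega(k_\epsilon)-\epsilon^2QA_0^2+O(\epsilon^4),$$

*and an exact solution of (1) such that, for all $n\in\mathbb Z$ and $T\in\mathbb R$, with $x=n-cT$,*

$$
\begin{aligned}
\theta_n&=2\epsilon A_0\tanh(\epsilon x)\sin(k_\epsilon n-\Omega T)+O(\epsilon^2),\\
U_n&=\frac{\epsilon A_0^2}{v_g^2-1}\big[\epsilon x-\tanh(\epsilon x)\big]+O(\epsilon^2+\epsilon^3|x|).
\end{aligned}
$$

*The solution is invariant under $(n,T)\mapsto(n+p,T+p/c)$. As $x\to\pm\infty$, its rotation and strain converge exponentially to those of exact quasi-periodic waves, which differ by $O(\epsilon^N)$ from periodic functions of $k_\epsilon n-\Omega T$.*

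Up to a constant carrier phase, these profiles are those of the dark soliton of Ref. [4]. The frequency shift is $-\epsilon^2QA_0^2$, as Sec. II B also shows. The arXiv version of Ref. [4] prints the opposite sign.

### B. Propagation in the full FlexMM equations

*Proof of Theorem 2.* The background now contributes one more angle to the torus. Put $a=\epsilon A_0$ and $q=\epsilon^4\xi$, with $\xi\in[0,1]$, and define $\mu$ by

$$\mathcal Q(\mu,a^2,qa^2)=-q^2.\tag{17}$$

By (8), $s_0\mu=-\epsilon^2QA_0^2+O(\epsilon^4)$. Without its remainders, system (7) has the periodic orbit $|A|=a$, $B=iqA$, $z=0$, which rotates at the rate $s_0+q+\mathcal P$. The envelope part of the limiting field $V_*$ is now

$$F''=2(|F|^2/A_0^2-1)F,$$

and we use its solution $F_*=-iA_0\tanh X$.

Near the periodic orbit, write

$$F=\varrho e^{i\psi_0},\qquad G=(\varrho_1+i\mathcal I/\varrho)e^{i\psi_0},\qquad\mathcal I=qA_0^2/\epsilon+y_0 .$$

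The envelope equations in (10) become

$$\psi_0'=\frac{s_0+\mathcal P}{\epsilon}+\frac{\mathcal I}{\varrho^2},\qquad y_0'=0,\qquad\varrho'=\varrho_1,\qquad\varrho_1'=\frac{\mathcal I^2}{\varrho^3}+\frac{\mathcal Q\varrho}{\epsilon^2}.$$

At $(\varrho,y_0)=(A_0,0)$, the last right side vanishes and its $\varrho$ derivative is $4+O(\epsilon)$. It therefore has a smooth zero $\varrho_e(y_0)$ for small $y_0$. With $w=(\varrho-\varrho_e(y_0),\varrho_1)$, the field has the form required in Lemma 3, with $m=d+1$ and $\Sigma_w=\operatorname{diag}(1,-1)$. The matrix $\Lambda$ is bounded and has eigenvalues $\pm2+O(\epsilon)$, which gives hypothesis 2.

To check hypothesis 3, regard

$$\epsilon\lambda^0=(s_0+q+\mathcal P,\ s_1+\mathcal S_1,\dots,s_d+\mathcal S_d)$$

as a smooth function of $(a^2,q)$ through (17). At $a=0$ its components are exact linear roots. In the parameter $\tilde q=q+\mathcal P=q+O(q^2)$, they form the analytic curve

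$$\big(s_0+\tilde q,\ s_1(c),\dots,s_d(c)\big),\qquad c=\frac{\omega(k+\tilde q)}{s_0+\tilde q}.$$

For small $\tilde q\ne0$, the root $s_0+\tilde q$ is simple, because $P\ne0$. Lemma 2 shows that the $d+1$ components are linearly independent. Hence the derivatives of the curve at zero span $\mathbb R^{d+1}$, up to an order $r$ independent of $M$ and $N$. This persists for small $(a^2,q)$, and (13) follows.

With $N$, $M$ and $R$ chosen as before, Lemma 3 gives an invariant torus. Its frequencies are $\lambda_j=s_j/\epsilon+O(\epsilon)$ for $0\le j\le d$.

Step 2 of Sec. IV B now applies to the orbits (14) with the new $F_*$ and with $\vartheta=(\chi_0-\pi/2,\chi_1,\dots,\chi_d)$. On $[X_1,\infty)$ we use the polar coordinates above. The rigid rotation is a translation of the angles and cancels in the difference $\Delta$, so (15) holds. The eigenvalues of $DV_*(0)$ are now $0$ and $\pm2$. Its Jordan block at zero produces only linear growth, which the exponential weight absorbs. On $[0,X_1]$, where $F$ may vanish, we use the rotating Cartesian coordinates.

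Up to $O(\epsilon)$, the quantities to be annulled in Step 3 are

$$-A_0\cos\chi_0\tanh X_0,\qquad A_0\sin\chi_0\operatorname{sech}^2X_0,\qquad\chi_1,\dots,\chi_d .$$

The derivative at $\chi=0$ is again invertible. We obtain a symmetric orbit with

$$(F,G)=e^{i\lambda_0X}(F_*,F_*')+O(\epsilon)$$

uniformly on $\mathbb R$.

Write $\epsilon\lambda_0=s_0+\delta$, where $\delta=O(\epsilon^2)$. The carrier phase is $k_\epsilon n-\Omega T$, with $k_\epsilon=k+\delta$ and

$$\Omega=c(s_0+\delta)=\omega+v_g\delta+s_0\mu+O(\epsilon^4)=\omega(k_\epsilon)-\epsilon^2QA_0^2+O(\epsilon^4).$$

Equation (9) gives the estimate for $\theta_n$, and also

$$\rho=\frac{\epsilon^2A_0^2}{v_g^2-1}\tanh^2(\epsilon x)+O(\epsilon^3),$$

whose integral gives $U_n$.

On the torus, $Z$ is within $O(\epsilon^N)$ of a uniform rotation of $(A,B)$ at the rate $s_0+\delta$, with $z=0$. By equivariance under translations of $n$, the corresponding rotation and strain are periodic functions of $k_\epsilon n-\Omega T$. This proves the last assertion. ∎

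## VI. Conclusion

For every design with $K_s>K_\theta>0$ and a dense set of carriers, the bright and dark envelope vector solitons continue to exact solutions of the trigonometric lattice equations. They keep their shape and speed for all times, with a uniform $O(\epsilon^2)$ error in the rotation.

The result also applies to long finite chains. Start a chain $|n|\le n_0$ with free ends from the restriction of one of these solutions. In the variables $(\theta_n,\dot\theta_n,U_{n+1}-U_n,\dot U_n)$, the coupling is between neighbors and the exact solution is bounded. Gronwall's inequality with weight $e^{n_0-|n|}$ bounds the difference by $Ce^{C|T|-(n_0-|n|)}$. At fixed amplitude, the soliton therefore survives for a time proportional to the length of the chain.

The same proof covers Klein–Gordon chains with a smooth on-site potential and linear coupling. These have a single branch $g+h\cos\kappa$ with $g>|h|>0$, and the sign of $h$ was used only to separate the two branches in Lemma 2. Deleting $\tilde U$ and $\rho$ thus settles the persistence problem of Refs. [11,12] for a dense subset of the carriers of such a chain at which $PQ\ne0$.

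Several questions remain open. The tails are nonzero, so the solutions have infinite energy on the infinite chain. We have made them smaller than any prescribed power of $\epsilon$, but have not proved exponential smallness. The amplitude threshold depends on $k$ and $N$ and is not explicit, and the standing cases $k=0,\pi$ are not covered. The stability of these solutions and their behavior under damping are natural subjects for further work.
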